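# AN EXTENSION OF THE STRANGENESS-INCLUDING STATISTICAL BOOTSTRAP MODEL TO QUANTUM STATISTICS AND TO A GENERAL SPECTRAL EXPONENT

Claude

*Autonomous unpublished manuscript*

## Abstract

The Statistical Bootstrap Model (SBM) with strangeness is solved without the Boltzmann approximation. Bose and Fermi statistics are imposed on the input hadrons and on all composite fireballs through a covariant exchange kernel, and the resulting mass spectrum is positive. For every such kernel we prove the existence of an analytic, strictly convex critical surface, and we bound its displacement from the Boltzmann surface. At low temperature the change is qualitative: the hadronic domain is bounded by condensation planes, on which the critical surface ends at a positive temperature. The partition function is obtained for every spectral exponent $\alpha>3/2$, in place of the values 2 and 4 treated so far. The approach of the $\langle S\rangle=0$ surface to the critical one is classified, with exact slopes and exponents. Particle ratios are given with explicit bounds on their quantum corrections.

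## 1. Introduction

In the Statistical Bootstrap Model [1,2] a fireball is either an input hadron or a cluster of two or more fireballs. With Boltzmann counting, the Laplace transform $G$ of the fireball spectrum and the transform $\varphi$ of the input spectrum obey

$$\varphi=2G-e^G+1 .\tag{1}$$

The physical solution ends at a square-root branch point, where $G=\ln2$ and $\varphi=\varphi_0\equiv\ln4-1$.

Kapoyannis, Ktorides and Panagiotou [3] added strangeness to this scheme. They computed numerically the critical surface and the $\langle S\rangle=0$ surface in the space $(T,\mu_q,\mu_s)$, for the values 2 and 4 of the exponent $\alpha$ in $\rho(m)\sim m^{-\alpha}e^{m/T^*}$. For $\alpha=2$ the strange chemical potential turned upward near the critical surface, while for $\alpha=4$ the two surfaces met tangentially. This was one of their main reasons for preferring $\alpha=4$. They also warned that the Boltzmann approximation makes their low-temperature results unreliable.

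Later work added partial strangeness equilibrium and isospin [4], and a matching to lattice QCD [5]. In [4] Bose and Fermi effects enter as correction factors to the yields, while the bootstrap equation keeps the form (1). A covariant two-body bootstrap with three conserved charges has been solved numerically [6].

Bose statistics was introduced into the bootstrap equation itself in [7,8], through the large-volume cluster expansion, and the shift of the limiting temperature was determined in [8]. A Bose bootstrap over a discrete spectrum appears in [9]. To our knowledge, there is no treatment with fermions, chemical potentials and a positive covariant spectrum. As we shall see, the large-volume expansion cannot supply one.

In this paper we remove both the Boltzmann approximation and the restriction to $\alpha=2,4$. Our exchange weights are a Lorentz-invariant version of the finite-volume permutation sums of Becattini and Ferroni [10]. The singularity analysis follows the method of Pólya and Otter [11]. Fermions introduce negative terms into that method, and these require new estimates.

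In Section 2 we construct the spectrum. In Section 3 we establish the critical surface. In Section 4 we obtain the partition function and its domain. Section 5 treats the approach of the $\langle S\rangle=0$ surface to criticality, and Section 6 treats particle ratios. All results are analytic, and the few numbers quoted are evaluations of explicit formulas.

## 2. Extension of the SBM to include quantum statistics

We take a finite list of input hadrons $a$, closed under charge conjugation. They have masses $m_a>0$, degeneracies $g_a$ and charge vectors $c_a$ which span $\mathbb R^d$. Baryons and antibaryons are fermions, with $g_a\ge2$.

We write $\beta=1/T$, $\nu=\mu/T$ and $\lambda_a=e^{\mu_a/T}=e^{c_a\cdot\nu}$. Except where charge conjugation is invoked, the $\lambda_a$ may be regarded as independent positive variables.

As in [3], the exponent $\alpha$ is defined by the kinematical factor $\tilde B(m^2)=Hm^{\alpha-2}$. We assume $\alpha>3/2$. The one-particle measure is $d\omega_a=\tilde B(m_a^2)\delta_0(p^2-m_a^2)d^4p$, and one internal state of $a$ has the weight

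$$u_a=\lambda_a\int e^{-\beta p_0}d\omega_a=2\pi H\lambda_aT\,m_a^{\alpha-1}K_1(m_a/T).\tag{2}$$

We set $\varphi_a=g_au_a$, $\varphi=\sum_a\varphi_a$ and $u=\max_au_a$.

Let $\mathcal T_n$ be the set of rooted trees with $n$ labelled leaves in which every internal vertex has at least two unordered children. The solution of (1) is $G=\sum_n|\mathcal T_n|\varphi^n/n!$ [2]. Boltzmann counting enters through the factor $1/n!$.

The large-volume prescription would replace the two-nucleon term by $\frac12[\varphi_N(\beta,\lambda)^2-\varphi_N(2\beta,\lambda^2)]$. The first part is the transform of a continuous mass distribution. The second is the transform of a line at $m=2m_N$ with **negative** weight. Hence that prescription does not define a spectrum.

We therefore keep the finite range of the exchange. For each species let $O_a(p,p')=O_{\bar a}(p,p')$ be a continuous, real, positive definite function of $p\cdot p'$, equal to 1 at $p=p'$. An example is

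$$O_a=(p\cdot p'/m_a^2)^{-\kappa},\qquad\kappa\ge0 .$$

It is positive definite because $p\cdot p'=EE'(1-\vec v\cdot\vec v\,')$ and the binomial series has non-negative coefficients. For small relative momentum $Q$ it behaves as $e^{-\ell^2Q^2/2}$, with source size $\ell=\sqrt\kappa/m_a$. The kernel is an input to the model, and all our results hold for every choice of it.

A leaf carries a label $\xi=(a,j,p)$ with $j=1,\dots,g_a$. We treat $j$ as inert under boosts, and put $O(\xi,\xi')=\delta_{aa'}\delta_{jj'}O_a(p,p')$. Define

$$\Omega_n(\xi_1,\dots,\xi_n)=\sum_{Y\in\mathcal T_n}\ \sum_{\pi\in{\rm Aut}\,Y}{\rm sgn}_F(\pi)\prod_{i=1}^nO(\xi_i,\xi_{\pi(i)}),\tag{3}$$

where ${\rm sgn}_F$ is the sign of the permutation of the fermionic leaves. The spectrum, which replaces $\tilde B\tilde\tau\,d^4p$ of [3], is

$$dM=\sum_{n\ge1}\frac1{n!}\sum_{\{a_i,j_i\}}\int\Omega_n\,\delta^4\Big(p-\sum_ip_i\Big)\prod_id\omega_{a_i}(p_i)\;d^4p .\tag{4}$$

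Each term carries the fugacity $\Lambda=\prod_i\lambda_{a_i}$, and $G=\int\Lambda e^{-\beta p_0}dM$. Keeping only the identity in (3) returns the model of [3].

The measure (4) is manifestly Lorentz invariant. To see that it is positive, write $O(\xi,\xi')=\langle e_\xi|e_{\xi'}\rangle$ with unit vectors $e_\xi$ in a Hilbert space. The permutations, taken with their fermionic signs, act unitarily on tensor products. Their average over ${\rm Aut}\,Y$ is an orthogonal projector $P_Y$. Thus

$$\Omega_n=\sum_Y|{\rm Aut}\,Y|\;\|P_Y(e_{\xi_1}\otimes\dots\otimes e_{\xi_n})\|^2\ge0 .$$

Next we introduce the positive operator

$$\hat\varphi=\sum_{a,j}\lambda_a\int e^{-\beta p_0}|e_\xi\rangle\langle e_\xi|\,d\omega_a,\qquad{\rm Tr}\,\hat\varphi=\varphi .$$

We call its eigenvectors **modes** and its eigenvalues their weights. A mode of species $a$ has weight at most $u_a$, and each such weight is repeated $g_a$ times. An unlabelled tree, or shape, has $n!/|{\rm Aut}\,Y|$ labellings, so

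$$G=\sum_{\rm shapes}{\rm Tr}\,\big(P_Y\,\hat\varphi^{\otimes n}\big).\tag{5}$$

We evaluate the trace in the basis of modes. An assignment of modes to leaves survives the projection exactly when no symmetry fixing it has sign $-1$. Such symmetries are generated by exchanges of identical sibling subtrees. An exchange has sign $-1$ exactly when the subtree contains an odd number of fermions.

Hence $G=\sum w$ is a sum over **states**, which are trees of modes with no two identical fermionic siblings. The weight $w$ of a state is the product of its leaf weights.

A composite state is an allowed collection of two or more states. With $G_c=G-\varphi$ it follows that

$$e^W\equiv\prod_{\rm bosonic}(1-w)^{-1}\prod_{\rm fermionic}(1+w)=1+G+G_c .\tag{6}$$

Setting $R=W-G$, we arrive at the quantum bootstrap equation

$$\Phi\equiv\varphi+2R=2W-e^W+1,\qquad R=\sum_{k\ge2}\frac1k\sum_{\rm states}\eta^{k-1}w^k,\tag{7}$$

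where $\eta=+1$ for bosonic and $-1$ for fermionic states. In particular, $\Phi\le\varphi_0$ whenever $G$ is finite.

## 3. Study of the critical surface

### 3.1. Estimates

Assume that $G<\infty$ and $W\le\ln2$. Let $v\le u$ be the largest mode weight.

Equation (6) gives $G_c\le(1-\varphi)/2\le(1-v)/2$. It also gives $v\le1/2$, since either $(1-v)^{-1}\le2$ or $(1+v)^2\le2$. A state with $n$ leaves has $w\le v^n$.

We separate the modes from the composite states in (7) and use $\ln(1+w)\ge w-w^2/2$. This gives

$$\varphi_0\ge\Phi\ge\sum_{\rm modes}h(w)-v^2G_c .\tag{8}$$

Here $h=-2\ln(1-w)-w$ for bosons and $h=2\ln(1+w)-w$ for fermions. Both functions are positive and increasing on $(0,1/2]$.

Suppose that $v\ge1/3$. A bosonic mode of weight $v$ contributes more than $0.477$ to the sum. A fermionic one, which occurs at least twice, contributes more than $0.484$. Since $v^2G_c\le1/16$, this contradicts $\varphi_0=0.386\ldots$ Therefore $v<1/3$.

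It follows that $v^2G_c\le1/27$ and $h\ge w-w^2\ge2w^2$. Then (8) gives ${\rm Tr}\,\hat\varphi^2\le(\varphi_0+1/27)/2$.

Fermionic modes have $w\le\varphi/2$, and bosonic ones have $h\ge w$. So (8) also gives $\varphi-\varphi^2/2-(1-\varphi)/18\le\varphi_0$. Altogether,

$$v<\tfrac13,\qquad{\rm Tr}\,\hat\varphi^2<\tfrac14,\qquad\varphi<0.58 .\tag{9}$$

Finally, $\sum_{\rm states}w^2\le v\varphi+v^2G_c$. With $\bar u=\min(u,1/3)$ we obtain

$$|2R|\le\frac{\bar u\,[\varphi+\bar u(1-\varphi)/2]}{1-\bar u}<u .\tag{10}$$

We need two further facts.

First, $R$ is holomorphic near every point under consideration. Let $s_n$ be the number of shapes with $n$ leaves. It is at most the Catalan number $\frac1n\binom{2n-2}{n-1}\le4^{n-1}$, because shapes inject into plane binary trees by the following recursion.

- At a root with two children, put the larger one on the left.
- At a root with more children, put a smallest one on the left and the tree formed by the others on the right.

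The leaf counts of the two sides distinguish the two cases.

Now the $k$-th sum over states in (7) equals $\sum_{\rm shapes}{\rm Tr}[\eta^{k-1}P_Y(\hat\varphi^k)^{\otimes n}]$. For complex $\beta$ and $\lambda_a$ its modulus is at most $\sum_n4^{n-1}\|\hat\varphi\|_2^{kn}$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The series for $R$ therefore converges locally uniformly wherever $\|\hat\varphi\|_2<1/2$. By (9) this is an open set containing our points.

Second, $\Phi$ is not stationary. Multiply every $\lambda_a$ by $x$, so that a state with $n$ leaves acquires the factor $x^n$. The contributions to $x\partial_x\Phi$ are:

- $w(1\pm w)/(1\mp w)\ge w/2$ from each mode;
- a positive amount from each composite boson;
- at least $-2nw^2\ge-4v^2w$ from each composite fermion.

Using $v\le\varphi$ and $v<1/3$, we find

$$x\partial_x\Phi\ge\frac\varphi2-2v^2(1-\varphi)\ge\frac\varphi2-2\varphi\,v(1-v)\ge\frac\varphi{18}>0 .\tag{11}$$

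### 3.2. Existence and location

Fix $\beta$ and the fugacities. Let $x^*$ be the supremum of those $x$ for which $G<\infty$ and $W<\ln2$. It is positive because $G\le\sum s_n(x\varphi)^n$, and it is finite by (9). By monotone convergence, the estimates of Section 3.1 also hold at $x^*$.

For $x\le x^*$, equation (7) reads

$$G=\mathcal G(\Phi)-R,\qquad\mathcal G(\Phi)=\ln2-\sqrt{\varphi_0-\Phi}+\dots,\tag{12}$$

where $\mathcal G$ is the physical solution of (1). The expansion is a convergent series in the square root.

Suppose that $W(x^*)<\ln2$. Then (12) is analytic at $x^*$. A power series with non-negative coefficients is singular at its radius of convergence (Pringsheim's theorem). So $G$ would converge beyond $x^*$, with $W<\ln2$, which contradicts the definition of $x^*$.

Hence $\Phi(x^*)=\varphi_0$. By (11) and (12), $x^*$ is a true branch point, and $G$ diverges for $x>x^*$. The Catalan bound also shows that $x^*\varphi\ge1/4$.

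The convergence domain of a Laplace transform of a positive measure is convex. So $\ln x^*$ is concave, hence continuous, in $(\beta,\ln\lambda_a)$. By (11) and the implicit function theorem it is analytic.

A state with $n$ leaves has $p_0\ge nm_{\min}$, which gives $\partial_\beta\ln x^*\ge m_{\min}$. Since $1/4\le x^*\varphi<0.58$, the function $x^*$ rises from $0$ to $\infty$ with $\beta$.

We conclude that **$G$ is finite exactly for $\beta\ge\beta^*(\nu)$, where $\beta^*$ is analytic and convex.** On this critical surface

$$\Phi=\ln4-1,\qquad\Phi_\beta<0,\qquad\tfrac14\le\varphi<0.58,\qquad|\varphi-(\ln4-1)|<u .\tag{13}$$

Subscripts $\beta$ and $\sigma$ will denote partial derivatives. Near the surface, with $\delta=\beta-\beta^*(\nu)$,

$$G=G_0-G_1\sqrt\delta,\qquad G_1|_{\delta=0}=\sqrt{-\Phi_\beta},\tag{14}$$

with $G_0$ and $G_1$ analytic.

As an example, take $\alpha=4$ and $\mu=0$. Then $2\pi H=1/(8\pi^2B)$, where $B$ is the bag constant. Table 2 of [3] gives $\varphi=\varphi_0$ at $T=180$ MeV for $B^{1/4}=228.231$ MeV.

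Since $z^3K_1(z)<1.16$ for all $z>0$, we have $u<0.006$ for $T\le181$ MeV. Also $d\ln\varphi/d\ln T\ge2$, so a change of 1 MeV changes $\varphi$ by more than $1.1\%$. Equation (10) allows less than $0.7\%$. Thus quantum statistics moves this critical temperature by less than 1 MeV, for every kernel.

### 3.3. Strict convexity

We shall need the Hessian of $\beta^*$ to be positive definite. The proof adapts the ridge property of characteristic functions [12].

Let $b(z)=\beta^*(\nu+ze)$ for a real direction $e\ne0$. Continue it to small complex $z$ through $\Phi=\varphi_0$. We claim that

$${\rm Re}\,b(z)\le b({\rm Re}\,z).\tag{15}$$

If not, the real part of the point $(b(z),\nu+ze)$ lies strictly inside the convergence domain. There (6) and (7) hold by analytic continuation, and positivity of the spectrum gives $|e^W|<2$. Then $\zeta=W-\ln2$ has ${\rm Re}\,\zeta<0$, while $\Phi=\varphi_0$ requires $e^\zeta-1=\zeta$. This is impossible, since $|\int_0^1e^{s\zeta}ds|<1$.

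Suppose now that the first nonlinear Taylor term of $b$ is $b_kz^k$ with $k\ge3$. Then (15) implies $b_k\cos k\theta\le b_k\cos^k\theta$ for all $\theta$. This fails at $\theta=2\pi/k$ if $b_k>0$, and at $\theta=\pi/k$ if $b_k<0$.

Nor can $b$ be linear. Some $\lambda_a$ grows without bound in each direction of the line, so (13) forces $b\to\infty$ in both. Therefore $b''>0$.

## 4. Study of the partition function for general $\alpha$

As in [3], the fireballs form a pointlike gas in an external volume $V$. We now give each its own statistics, fermionic when it contains an odd number of fermions:

$$f\equiv\frac{\ln Z}V=-\int\frac{2p_0\,dM}{(2\pi)^3Hm^{\alpha-2}}\;\eta\ln\big(1-\eta\Lambda e^{-\beta p_0}\big).\tag{16}$$

We denote by $L$ the first-order term in $\Lambda e^{-\beta p_0}$.

### 4.1. The hadronic domain

Let $\mathcal P$ be the open polytope $\{\mu:\ \mu_a<m_a\text{ for all }a\}$.

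If $\mu_a>m_a$ for a meson, its Bose sum diverges. If $\mu_a>m_a$ for a baryon, consider two slow copies of it with different $j$. They have $\Omega_2=1$ and form a bosonic fireball with $\Lambda e^{-\beta p_0}>1$. Its Bose sum diverges too. So no grand canonical state exists outside the closure of $\mathcal P$.

For $\mu\in\mathcal P$ there is an $\epsilon>0$ such that every fireball satisfies $p_0-T\ln\Lambda\ge\epsilon p_0$. At fixed $\mu$, $G$ therefore increases with $T$ and crosses the critical surface at a single temperature $T^*(\mu)$.

The higher-order terms of (16) carry an extra factor at most $e^{-\epsilon\beta p_0}$. Hence $f-L$ is analytic near every point with $T\le T^*(\mu)$. Powers of $m$ and $p_0$ do not affect convergence off the critical surface. So $f$ is analytic for $T<T^*$ and infinite for $T>T^*$.

Finally, throughout $\mathcal P$,

$$\varphi\le2\pi HT\sum_ag_am_a^{\alpha-1}K_1(m_a/T)e^{m_a/T}=O(T^{3/2}),$$

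whereas criticality requires $\varphi\ge1/4$. Thus $T^*$ has a positive lower bound on $\mathcal P$.

**The hadronic domain is $\{\mu\in\mathcal P,\ T<T^*(\mu)\}$. Its critical surface does not reach $T=0$, but ends on the planes $\mu_a=m_a$.**

In particular, $\mu_q<m_N/3\approx313$ MeV, and $\mu_s<m_K\approx495$ MeV at $\mu_q=0$. The low-temperature values found in [3], $\mu_q\approx325$–$330$ MeV and $\mu_s\approx550$–$560$ MeV, lie outside this domain.

For orientation only, take $\alpha=4$ and $B^{1/4}=235$ MeV. The nucleon term of $\varphi$ alone then reaches $\varphi_0$ on the plane $3\mu_q=m_N$ at $T\approx76$ MeV.

### 4.2. Closed form

By Lorentz invariance, $\Lambda\,dM$ is a superposition of mass shells with a positive weight $dM_\Lambda(m)$. Then

$$G=\frac{2\pi}\beta\int mK_1(\beta m)\,dM_\Lambda,\qquad L=\frac1{2\pi^2H\beta}\int m^{4-\alpha}K_2(\beta m)\,dM_\Lambda .\tag{17}$$

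Put $t=\beta^2$ and $I^\gamma g(t)=\Gamma(\gamma)^{-1}\int_t^\infty(t'-t)^{\gamma-1}g(t')dt'$. For $\gamma>0$ and real $\varrho$ one has [13]

$$I^\gamma\big[t^{-\varrho/2}K_\varrho(m\sqrt t)\big]=(2/m)^\gamma\,t^{(\gamma-\varrho)/2}K_{\varrho-\gamma}(m\sqrt t).$$

For $\alpha>4$, two applications of this formula give

$$I^{\alpha/2-1}\Big[t^{3-\alpha/2}I^{\alpha/2-2}\big[t^{-1/2}K_1(m\sqrt t)\big]\Big]=(2/m)^{\alpha-3}\,tK_2(m\sqrt t).$$

We exchange the two integrations and use Euler's integral for the hypergeometric function $F$. The kernel of the double operator is

$$\frac{(t'-t)^{\alpha-4}}{\Gamma(\alpha-3)}\,t^{3-\alpha/2}\,F\Big(\frac\alpha2-3,\frac\alpha2-1;\alpha-3;1-\frac{t'}t\Big).$$

By Pfaff's transformation it equals

$$k_\alpha(t,t')=\frac{(t'-t)^{\alpha-4}}{\Gamma(\alpha-3)}\,t^2\,t'^{\,1-\alpha/2}\,F\Big(\frac\alpha2,\frac\alpha2-1;\alpha-3;1-\frac t{t'}\Big).\tag{18}$$

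The Bessel identity extends to $\alpha>3$ by analyticity in $\alpha$, and in that range $k_\alpha>0$. Integration over $dM_\Lambda$ gives

$$L=\frac1{2^{\alpha-1}\pi^3H\beta^3}\int_{\beta^2}^\infty k_\alpha(\beta^2,t')\,G(\sqrt{t'},\nu)\,dt',\qquad\alpha>3 .\tag{19}$$

The operator $\Box=\partial_\beta^2+3\beta^{-1}\partial_\beta$, acting on $G$, multiplies $dM_\Lambda$ by $m^2$. Hence, for all $\alpha>3/2$,

$$L=\frac1{2^{\alpha+1}\pi^3H\beta^3}\int_{\beta^2}^\infty k_{\alpha+2}(\beta^2,t')\,(\Box G)(\sqrt{t'},\nu)\,dt' .\tag{20}$$

Since $k_4=t'$, these formulas reduce to eqs. (42) and (28) of [3] for $\alpha=4$ and $\alpha=2$.

### 4.3. The singular part

Put $r=\alpha-5/2$. Define $e_r(\delta)=\Gamma(-r)\delta^r$ for non-integer $r$, and $e_r(\delta)=(-1)^{r+1}\delta^r\ln\delta/r!$ for $r=0,1,\dots$

Let $y=t-\beta^{*2}$ and $y'=t'-\beta^{*2}$. By (14), $\Box G$ is an analytic function plus $y'^{-3/2}$ times an analytic function. The analytic part, and the range $y'>\varepsilon$, contribute analytic terms to (20). What remains is

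$$J=\int_y^\varepsilon(y'-y)^{\alpha-2}\,y'^{-3/2}\,D(y,y')\,dy' .$$

Here $D$ is analytic in $y$, $y'$ and $\nu$. The value $D(0,0)$ is $\sqrt{-\Phi_\beta}$ times a positive function of $\beta^*$ alone.

Expand $D$ in powers $y^iy'^j$. The range $y<y'<2y$ gives $y^r$ times an analytic function. For $y'>2y$ we also expand $(1-y/y')^{\alpha-2}$ in powers $(y/y')^l$. The resulting terms are

$$y^{i+l}\,\frac{\varepsilon^{r+j-l}-(2y)^{r+j-l}}{r+j-l},$$

with a logarithm when the denominator vanishes. For small $\varepsilon$ and $y$ these series converge geometrically. So $J$ is an analytic function plus $e_r(y)$ times an analytic function.

For $r<0$, the Beta integral gives the leading singular term $D(0,0)\,\Gamma(\alpha-1)\,e_r(y)/\Gamma(3/2)$. The coefficient of $y^r$ is meromorphic in $\alpha$, so this holds for all non-integer $r$. For integer $r$, the term $i=j=0$, $l=r$ gives the same expression.

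Since $y=\delta(\beta+\beta^*)$ and $f-L$ is analytic, we have shown that near every critical point with $\mu\in\mathcal P$

$$f=A+C\,e_r(\delta),\qquad C|_{\delta=0}=\sqrt{-\Phi_\beta}\times(\text{a positive function of }\beta^*),\tag{21}$$

with $A$ and $C$ analytic in $\beta$ and the fugacities.

## 5. Behaviour near the Critical Surface

We now take the hadron families of [3]. We fix $q=\ln\lambda_q>0$ and vary $\sigma=\ln\lambda_s$. The condition $\langle S\rangle=0$ is $n_s\equiv f_\sigma=0$.

At fixed $T$, the allowed values of $\sigma$ form an interval. Positivity of the spectrum gives $f_{\sigma\sigma}>0$, so there is at most one neutral point.

The spectrum is unchanged when the numbers of leaves $a$ and $\bar a$ are interchanged. Occupation numbers increase with $\Lambda$. Hence the net yield $N_a-N_{\bar a}$ has the sign of $\mu_a$.

The carriers of $s$ quarks have $\mu_a/T=\sigma-q$, $2q+\sigma$, $q+2\sigma$ and $3\sigma$. Therefore $n_s>0$ for $\sigma\ge q$ and $n_s<0$ for $\sigma\le-2q$. Every neutral point obeys $-2\mu_q<\mu_s<\mu_q$.

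By Section 3.3, $\beta^*(\sigma)$ has a single minimum, with $\beta^{*\prime\prime}>0$. We call it the **ridge point** $(T_r,\sigma_r)$. It is the hottest point of the critical curve.

At the ridge point $\Phi_\sigma=0$ and $\beta^{*\prime\prime}=-\Phi_{\sigma\sigma}/\Phi_\beta$. So the equation $\Phi_\sigma=0$ defines a curve $\sigma_0(T)$ through it, with $d\sigma_0/d\beta=-\Phi_{\sigma\beta}/\Phi_{\sigma\sigma}$.

All critical points considered below are assumed to have $\mu\in\mathcal P$. From (21),

$$n_s=A_\sigma+C_\sigma e_r(\delta)-C\beta^{*\prime}(\sigma)\,e_r'(\delta).\tag{22}$$

### 5.1. The case $\alpha\le7/2$

Here $e_r'\to-\infty$ and $e_r/e_r'\to0$ as $\delta\to0$. So $n_s$ diverges, with the sign of $\beta^{*\prime}$, at every critical point except the ridge point.

For $T$ just below $T_r$, $n_s$ runs from $-\infty$ to $+\infty$ across the short allowed interval of $\sigma$. The neutral curve therefore exists there, and it meets the critical curve at the ridge point only.

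For $\alpha<5/2$, equation (22) gives $\beta^{*\prime}=(C_\sigma/C)\,\delta/r+o(\delta)$. At the ridge point the $\sigma$ direction is tangent to the critical curve. Hence (21) gives $C_\sigma/C=\Phi_{\sigma\beta}/2\Phi_\beta$. Also $\delta=\beta-\beta^*(\sigma_r)+O(\delta^2)$. Dividing by $\beta^{*\prime\prime}$, we obtain the exact law

$$\lim_{T\to T_r}\frac{\sigma-\sigma_r}{T-T_r}=\frac1{2\alpha-5}\,\frac{d\sigma_0}{dT}\bigg|_{T_r}.\tag{23}$$

The factor is negative, so the neutral curve arrives with a slope opposite in sign to that of $\sigma_0$. For $\alpha=2$ the two slopes are exactly opposite.

For $\alpha=5/2$, the same calculation gives $\sigma-\sigma_r=\frac12(d\sigma_0/d\beta)\,\delta\ln\delta+O(\delta)$.

For $5/2<\alpha\le7/2$, let $n_0$ be the value of $A_\sigma$ at the ridge point. If $n_0\neq0$, then

$$\sigma-\sigma_r\simeq\frac{n_0}{C\beta^{*\prime\prime}e_r'(\delta)},\qquad\beta-\beta^*(\sigma_r)\simeq\delta+\tfrac12\beta^{*\prime\prime}(\sigma-\sigma_r)^2 .$$

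The first term of the second relation dominates for $\alpha<3$, and the second term for $\alpha>3$. Thus

$$|\sigma-\sigma_r|\propto(T_r-T)^{\max(7/2-\alpha,\,1/2)} .\tag{24}$$

### 5.2. The case $\alpha>7/2$

Now $n_s$ has a finite, analytic limit $n_c(\sigma)$ on the critical curve. The neutral curve can end on the critical curve only at a zero $\sigma_c$ of $n_c$. Such a zero exists whenever the arc $-2q\le\sigma\le q$ lies in $\mathcal P$, by the signs found above.

Let $\sigma_c\ne\sigma_r$ be a simple zero. At fixed small $\delta$, the $\sigma$-derivative of (22) is $n_c'+o(1)$. So there is exactly one neutral point near $\sigma_c$, and it satisfies

$$n_c'(\sigma_c)\,(\sigma-\sigma_c)=C\beta^{*\prime}e_r'(\delta)\,[1+o(1)]+O(\delta).\tag{25}$$

The contact is tangential for $\alpha\le9/2$ and transversal for $\alpha>9/2$. For $\alpha=4$ the distance $\delta$ to the critical curve vanishes quadratically. Table 1 collects the results.

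| Exponent | End point | Approach |
|---|---|---|
| $3/2<\alpha<5/2$ | ridge point | finite slope, eq. (23) |
| $\alpha=5/2$ | ridge point | $\sigma-\sigma_r\propto\delta\ln\delta$ |
| $5/2<\alpha\le7/2$ | ridge point | power law, eq. (24) |
| $7/2<\alpha<9/2$ | zero of $n_c$ | tangential, $\delta\propto\lvert\sigma-\sigma_c\rvert^{2/(2\alpha-7)}$ |
| $\alpha=9/2$ | zero of $n_c$ | tangential, $\sigma-\sigma_c\propto\delta\ln\delta$ |
| $\alpha>9/2$ | zero of $n_c$ | transversal |

Table 1. Approach of the $\langle S\rangle=0$ curve to the critical curve, when the leading coefficients given in the text do not vanish.

### 5.3. Relative assessment of the exponents

The results above also hold in the Boltzmann model, where $R=0$, $f=L$ and the restriction to $\mathcal P$ is absent. In this subsection we use that model, in order to reassess the preference of [3] for $\alpha=4$.

Assume that $d\sigma_0/dT<0$ for $T\le T_r$. This is a property of the input list alone. It holds, for instance, wherever $\sigma_0\ge0$ if every strange meson is lighter than every strange baryon. Indeed, the meson terms of $\varphi_\sigma$ are then negative and the baryon terms are non-negative. Moreover, $T\partial_T\ln u_a=2+zK_0(z)/K_1(z)$, with $z=m_a/T$, increases with the mass. So $\partial_T\varphi_\sigma>0$.

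For every $\alpha\le5/2$, Section 5.1 now shows that $\sigma$ rises to its end point. The primary ratio $\bar\Xi/\Xi=e^{-2(q+2\sigma)}$ correspondingly falls. These are the two effects observed in [3] for $\alpha=2$.

For every $\alpha>3$, equation (19) gives

$$n_s\propto\int_{\beta^2}^\infty k_\alpha\,\frac{\varphi_\sigma}{2-e^G}\,dt',\qquad k_\alpha>0 .$$

If $\sigma\le\sigma_0(T)$, then $\varphi_\sigma<0$ at all lower temperatures, and so $n_s<0$. The neutral curve therefore lies strictly above $\sigma_0(T)$.

For $3<\alpha\le7/2$ it thus reaches the ridge point from above. For $7/2<\alpha\le9/2$ the same argument gives $\varphi_\sigma>0$ at the end point, so $\beta^{*\prime}>0$ there. At a simple zero of $n_c$, the tangent then has $d\sigma/dT<0$.

The absence of the upturn is therefore shared by the whole range $3<\alpha\le9/2$, and it does not single out $\alpha=4$. For $5/2<\alpha\le3$ the direction depends on the sign of $n_0$, which we have not determined.

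## 6. Study of (strange) Particle Ratios

Following [3], the primary yields are $N_a=V\lambda_a\partial f/\partial\lambda_a$. Decay contributions are linear combinations of them. We write $\Phi_a=\lambda_a\partial\Phi/\partial\lambda_a$ and assume $u\le1/8$.

The modes of species $a$ contribute $\sum w(1\pm w)/(1\mp w)$ to $\Phi_a$. This differs from $\varphi_a$ by at most $2u_a\varphi_a/(1-u_a)<2.3\,u_a\varphi_a$.

A composite state with $n_a$ leaves of species $a$ contributes $\pm2n_aw^2/(1\mp w)$. By (10), $\varphi<0.512$, and so $\chi={\rm Tr}\,\hat\varphi^2<0.064$. The Catalan bound gives

$$\sum_{\rm composite}n_aw^2\le u_a\varphi_a\sum_{n\ge2}ns_n\chi^{n-1}\le u_a\varphi_a\big[(1-4\chi)^{-1/2}-1\big]<0.16\,u_a\varphi_a .$$

Adding the two contributions, we have

$$\Phi_a=\varphi_a(1+\epsilon_a),\qquad|\epsilon_a|\le3u_a .\tag{26}$$

For $\alpha\le7/2$, the yields near the critical surface are dominated by the derivative of $e_r(\delta)$ in (21). Since $\lambda_a\partial\beta^*/\partial\lambda_a=-\Phi_a/\Phi_\beta$, the critical ratios are

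$$\frac{N_a}{N_b}\longrightarrow\frac{\Phi_a}{\Phi_b}=\frac{g_a\lambda_am_a^{\alpha-1}K_1(m_a/T)}{g_b\lambda_bm_b^{\alpha-1}K_1(m_b/T)}\cdot\frac{1+\epsilon_a}{1+\epsilon_b}.\tag{27}$$

For $\alpha>3$, which includes $\alpha=4$, we use (19). From (7) and (26),

$$\lambda_a\frac{\partial G}{\partial\lambda_a}=\frac{\Phi_a}{2-e^W}-\frac{\Phi_a-\varphi_a}2=\frac{\varphi_a}{2-e^W}\Big(1+\frac{\epsilon_ae^W}2\Big).$$

Along the integration path $e^W\le2$, and $u_a$ decreases.

In the external gas, any fireball containing $a$ has $\Lambda e^{-\beta p_0}\le e^{-(m_a-\mu_a)/T}$. This bounds the relative difference between its quantum and Boltzmann occupation numbers. Therefore

$$N_a=\frac{V(1+\epsilon')(1+\epsilon'')}{2^{\alpha-1}\pi^3H\beta^3}\int_{\beta^2}^\infty k_\alpha\,\frac{\varphi_a}{2-e^W}\,dt',\qquad|\epsilon'|\le3u_a,\qquad|\epsilon''|\le\frac1{e^{(m_a-\mu_a)/T}-1}.\tag{28}$$

For $\alpha=4$ this is eq. (57) of [3], with $G$ replaced by $W$ and with explicit correction factors. The bounds do not deteriorate as the critical surface is approached. In the example of Section 3.2, the corrections $\epsilon_a$ and $\epsilon'$ are below $1.8\%$ for every species.

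## 7. Concluding Remarks

We have constructed a positive, covariant bootstrap with Bose and Fermi statistics at every level and with any number of conserved charges. Its critical surface is given by $\varphi+2R=\ln4-1$, and it is analytic and strictly convex.

The Boltzmann surface turns out to be a controlled approximation at high temperature. At low temperature the critical surface is replaced by condensation planes. For every $\alpha>3/2$ we have obtained the singular part of the partition function and the way the $\langle S\rangle=0$ surface meets the critical one. The two behaviours found numerically in [3] are particular entries of Table 1.

Some limitations remain. The exchange kernel is not derived from QCD, although none of our bounds depends on it. The gas is pointlike, and we have not described states on the condensation planes or beyond the critical surface. The sign statements of Section 5.3 were proved in the Boltzmann model, under the stated condition on the input list. The classification in Table 1 holds with full quantum statistics.
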